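\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztr}{\mathbb{Z}_{tr}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\V}{\mathcal{V}_k}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\R}{\mathrm{R}^{\phi}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Realizations by lifting a cube]{Realizations for the $K$-theory of
varieties\linebreak by lifting a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Groechenig and Nanavaty have mapped the $K$-theory spectrum of
varieties to the $K$-theory of geometric mixed motives. Their proof quotes the
localization theorem for motives with compact support, and through it $cdh$
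descent and Kelly's theory of $\ell dh$ descent. We give a direct proof which
is the same over all perfect fields. The point is that, by Poincar\'e duality,
the fundamental class of a cube lifts along an alteration up to the degree. We
also obtain their general realization theorem without motives, resolution of
singularities or $\Aff^1$-invariance.
\end{abstract}
\maketitle

\section{Motivation}

Fix a perfect field $k$ of exponential characteristic $p$ and a commutative
ring $A$ containing $\frac1p$. The motive with compact support $M^c(X)$ is
additive under cutting and pasting, so it defines a motivic measure on the
Grothendieck ring $K_0(\V)$. By work of Zakharevich \cite{Zak} and Campbell
\cite{Cam}, this ring is $\pi_0$ of a spectrum $K(\V)$. Braunling, Groechenig
and Nanavaty \cite{BGN} lifted the measure to that spectrum. The aim of this
paper is a simpler proof of their result.

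For $t\in\{\acute{e}t,Nis\}$, let $\mathcal{DM}^{eff}_{gm,t}(k;A)$ be the DG
category of effective geometric motives.

\begin{theorem}[{\cite[Theorem 1]{BGN}}]\label{thm_A}
There is a weakly $W$-exact functor $F=(F_!,F^!,F^w)$ from $\V$ to the
Waldhausen category of $\mathcal{DM}^{eff}_{gm,t}(k;A)$ such that $F(X)$
represents $M^c(X)$ for every variety $X$. It gives a map of spectra
\[
K(F)\colon K(\V)\longrightarrow K(\mathcal{DM}^{eff}_{gm,t}(k;A)).
\]
\end{theorem}

This is proved as Theorem \ref{thm_Mot}. The second result of \cite{BGN}
concerns invariants of smooth varieties. Let $\D$ be a triangulated cocomplete
$A$-linear DG category with a full DG subcategory $\D_{finite}$.

\begin{theorem}\label{thm_B}
Every DG quasi-functor $\phi\colon A[Sm_k]\to\D_{finite}$ which satisfies
$h$-hyperdescent in $\D$ induces a map of spectra
$\R\colon K(\V)\to K(\D_{finite})$ with the following properties.
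\begin{enumerate}
\item If $X$ is smooth and proper, then $\R([X])=[\phi(X)]$ in $K_0$, and
$\R([f])=[\phi(f)]$ in $K_1$ for each automorphism $f$ of $X$.
\item If $X=\overline X-Z$ with $\overline X$ and $Z$ smooth and proper, then
$\R([X])=[\phi(\overline X)]-[\phi(Z)]$. For each automorphism $f$ of the pair
$(\overline X,Z)$ we have $\R([f|_X])=\R([f])-\R([f|_Z])$.
\end{enumerate}
\end{theorem}

This is proved as Theorem \ref{thm_Gen}. In \cite[Theorem 2]{BGN} it is assumed
in addition that $\phi$ is $\Aff^1$-invariant, that $\D$ is compactly
generated, and that $k$ has resolution of singularities and finite
cohomological dimension.

As in \cite{BGN}, we take $F(X)$ to be the cycle presheaf $z_{equi}(X,0)$,
whose strict functoriality is evident. The substance of Theorem \ref{thm_A} is
that these presheaves satisfy localization and are geometric. Both facts are
quoted in \cite{BGN}. In characteristic zero they come from resolution of
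singularities and the $cdh$ cohomology of Friedlander and Voevodsky \cite{FV}.
In positive characteristic they come at the end of Kelly's monograph
\cite{Kel}. That work combines Gabber's alterations with a comparison of $cdh$
and $\ell dh$ cohomology (shortened in \cite{Kel2}), with traces on the slices
of $K$-theory, and with $cdh$ descent in stable motivic homotopy theory, which
rests on the six operations.

We prove both facts, and of these tools we keep only the alterations. The
obstruction to localization is a presheaf $Q$. A Suslin homology class of $Q$
is given by a section over a cube which vanishes on the boundary. By
flattening, this section dies on an alteration of the cube, say of degree $d$.
By Poincar\'e duality, $d$ times the fundamental class of the cube lifts to the
alteration. So $d$ kills the homology class, and $d$ can be taken prime to any
given prime $\ell\neq p$.

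There are other constructions of realizations. The Betti and $\ell$-adic ones,
and the notion of a weakly $W$-exact functor, are due to Campbell, Wolfson and
Zakharevich \cite{CWZ}. Lieber \cite{Lie} obtains motivic realizations from a
six functor formalism. Nanavaty \cite{Nan} uses pro-objects of hyperenvelopes
and assumes resolution of singularities. Kuijper \cite{Kui} builds compactly
supported theories from descent for abstract blow-ups, which for motives is
again the work of \cite{FV,Kel}.

We have not seen localization deduced from the lifting of a single class
(Propositions \ref{prop_Lift} and \ref{prop_Q}) elsewhere. The remaining
ingredients have predecessors:
\begin{itemize}
\item The use of flattening in Lemma \ref{lem_Flat} is that of Suslin and
Voevodsky \cite{SV}.
\item Duality for pairs is classical. Motivic versions appear in
\cite{Lev,BK,DF}. We prove Lemma \ref{lem_Dual} because we need the explicit
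pairing and must avoid both localization and the six operations.
\item The induction over alterations in Proposition \ref{prop_Crit} is
standard, compare \cite{Bon,Kel}. So is the hypercovering argument in Lemma
\ref{lem_Hyper}, compare \cite{SGA4,DHI}.
\end{itemize}

\subsection{Running conventions}

A \emph{variety} is a reduced separated $k$-scheme of finite type, and locally
closed subsets carry their reduced structure. An \emph{alteration} is a
projective, surjective, generically finite morphism of integral varieties.
Presheaves live on the category $Sm_k$ of smooth varieties and turn finite
disjoint unions into products. We write $A[Sm_k]$ for the additive
linearization of $Sm_k$, and $A_{tr}[Sm_k]$ for the category of finite
correspondences. Complexes are indexed homologically. Geometric motives form
the thick subcategory generated by the motives of smooth varieties. In the
setting of \cite{BGN} these are the compact objects.

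\section{Realization to mixed motives}

\subsection{Introduction}

After fixing notation and listing the results we use, we prove localization in
\S\S\ref{sect_Dual}--\ref{sect_Loc}. Theorem \ref{thm_A} then follows from a
criterion which will also give Theorem \ref{thm_B}.

\subsection{Preliminaries on DG categories}\label{sect_DG}

The Waldhausen category $\W(\D_0)$ of a DG category $\D_0$ consists of the
cofibrant perfect right DG modules, and $K(\D_0)$ is its $K$-theory. Mapping
cylinders factor its morphisms functorially into a cofibration followed by a
weak equivalence.

To give a weakly $W$-exact functor $F\colon\V\to\W(\D_0)$ in the sense of
\cite[Definition 2.17]{CWZ}, it suffices to give objects $F(X)$ with
$F(\emptyset)=0$, covariant for closed immersions ($F_!$, restricting to $F^w$
on isomorphisms) and contravariant for open immersions ($F^!$), such that:
\begin{itemize}
\item[(W1)] the two functorialities commute on cartesian squares;
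\item[(W2)] for $Z\subseteq X$ closed,
$\operatorname{cone}(F(Z)\to F(X))\to F(X-Z)$ is a quasi-isomorphism.
\end{itemize}
Given the functorial factorizations, $F$ induces a map $K(\V)\to K(\D_0)$
\cite[Proposition 2.19]{CWZ}. By construction, this map extends the one given
by $F^w$ on the nerves of the weak equivalences.

Let $\mathcal S$ be $A_{tr}[Sm_k]$ or $A[Sm_k]$. The DG category
$\underrightarrow{\mathcal S}$ of semi-free complexes enhances the derived
category of presheaves on $\mathcal S$ \cite[\S1.6]{BV}. Suppose we are given
a DG quasi-functor to a triangulated DG category, and a full subcategory of the
latter,
\begin{equation}\label{eq_Psi}
\Psi\colon\underrightarrow{\mathcal S}\longrightarrow\D\supseteq\D_0 .
\end{equation}
Thus $\Psi$ is a DG functor to right $\D$-modules whose values are
representable up to quasi-isomorphism. For a presheaf $G$, take a functorial
free resolution, apply $\Psi$, restrict to $\D_0$, and take a functorial
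cofibrant replacement. Call the result $\rho(G)$. We may assume that each step
preserves $0$, by splitting off its value at $0$. Then $\rho$ is a strict
functor which models the triangulated functor $\Psi$ followed by restriction.
The module $\rho(G)$ is perfect whenever $\Psi(G)$ lies in the thick
subcategory generated by $\D_0$.

\subsection{Recollections}

We use two theorems from algebraic geometry.
\begin{itemize}
\item[(G1)] \emph{Flattening} \cite[I.5.2.2]{RG}. If $W\to S$ is a morphism of
varieties with $S$ integral, there is a blow-up $S_1\to S$ in a nowhere dense
center over which the strict transform of $W$ is flat.
\item[(G2)] \emph{Gabber's alterations} \cite[Theorem 2.1]{IT}. Let $X$ be an
integral variety, $Z\subsetneq X$ closed and $\ell\neq p$ a prime. There is an
alteration $h\colon X'\to X$ of degree prime to $\ell$ such that $X'$ is smooth
and $h^{-1}(Z)$ is a strict normal crossing divisor.
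\end{itemize}

Write $\DM=\DM^{eff}_{Nis}(k;\Z)$ and $G\{n\}=G(n)[2n]$. We denote a presheaf
with transfers, its Nisnevich sheaf and its image in $\DM$ by the same symbol.
For $Y$ smooth and $B\subseteq Y$ closed, put
\[
M(Y)=\Ztr(Y),\qquad M(Y,B)=\frac{\Ztr(Y)}{\Ztr(B)},\qquad
M_B(Y)=\frac{\Ztr(Y)}{\Ztr(Y-B)}.
\]
We abbreviate $M(Y,B\cap Y)$ to $M(Y,B)$. Since the generating cycles are
irreducible, $\Ztr$ turns finite unions of closed subsets into sums of
subpresheaves.

The following facts are all that we quote about motives. Their proofs involve
neither resolution of singularities nor alterations.
\begin{itemize}
\item[(M1)] \emph{The Suslin complex} \cite[Lectures 11, 13, 14]{MVW}. Let $G$
be a presheaf with transfers and $C_*G=G(-\times\Delta^*)$. Then $G\cong C_*G$
in $\DM$, and
\[
H_n(G):=\Hom_{\DM}(\Z[n],G)=H_n(C_*G(k)).
\]
If $C_*G(K)$ is acyclic for all finitely generated fields $K/k$, then $C_*G$ is
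locally acyclic. Here the value at $K$ is the colimit over smooth models.

\item[(M2)] \emph{Symbols} \cite[Theorem 5.1]{MVW}. Units $u_1,\dots,u_n$ on a
smooth connected $V$ define a map
$M(V)\to M(\mathbb G_m,1)^{\otimes n}=\Z(n)[n]$. Its image in
$H^n(k(V),\Z(n))\cong K^M_n(k(V))$ is $\{u_1,\dots,u_n\}$.

\item[(M3)] \emph{Cancellation} \cite{Voe}. The Tate twist is fully faithful on
effective geometric motives.

\item[(M4)] \emph{Purity} \cite[\S\S1.2--1.4]{Deg}. For a closed immersion
$C\subseteq Y$ of smooth varieties, of codimension $n$, there is an isomorphism
$M_C(Y)\cong M(C)\{n\}$. It is compatible with transversal pullback, products,
and composition of closed immersions.\footnote{The last two properties are
often phrased for the Gysin maps out of $M(Y)$. This is equivalent: deformation
to the normal cone reduces to the projective completion $Y$ of a vector bundle
on $C$, where $M(Y)\to M_C(Y)$ is a split epimorphism.} The resulting map
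$M_C(Y)\to\Z\{n\}$ is the \emph{Thom class}. For connected $C$ it generates
$\Hom(M_C(Y),\Z\{n\})\cong\Z$, by (M3).

\item[(M5)] \emph{Poincar\'e duality} \cite[\S2.3]{Deg}. Let $C$ be smooth and
projective of pure dimension $e$. Once the Tate twist is inverted, the pairing
$M(C)\otimes M(C)\to\Z\{e\}$ given by the Thom class of the diagonal $\delta_C$
makes $M(C)\{-e\}$ the strong dual of $M(C)$.
\end{itemize}

Finally, for any variety $X$ let $z(X)=z_{equi}(X,0)\otimes A$. Its sections
over $S$ form the free $A$-module on the integral closed $W\subseteq S\times X$
which are quasi-finite over $S$ and dominate a component. This is a presheaf
with transfers. Proper pushforward and quasi-finite flat pullback of cycles
define morphisms of such presheaves \cite[\S3.6]{SV}. For proper $X$ we have
$z(X)=A_{tr}(X)$. By definition, $M^c(X)$ is the motive represented by $z(X)$,
or equivalently by $C_*z(X)$ \cite[Lecture 16]{MVW}.

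\subsection{Duality for normal crossing pairs}\label{sect_Dual}

Let $\Gamma\subseteq Y\times Y'$ be smooth and closed of codimension $n$, and
disjoint from $B\times Y'$ and $Y\times B'$. The product of cycles and the Thom
class give a pairing in $\DM$,
\begin{equation}\label{eq_Pair}
M(Y,B)\otimes M(Y',B')\longrightarrow M_\Gamma(Y\times Y')
\longrightarrow\Z\{n\}.
\end{equation}
Call a pairing $G\otimes G'\to\Z\{n\}$ \emph{perfect} if
$c\mapsto\langle c,-\rangle$ is a bijection $H_i(G)\to\Hom(G'[i],\Z\{n\})$ for
all $i$.

\begin{lemma}\label{lem_Dual}
Let $P$ be smooth and projective of pure dimension $n$. Let $D$ and $E$ be
divisors without common components whose union has strict normal crossings.
Then the diagonal defines a perfect pairing
\[
M(P-E,D)\otimes M(P-D,E)\longrightarrow\Z\{n\}.
\]
\end{lemma}

\begin{proof}
Consider locally closed subsets $R=R_1-R_0$ and $T=T_1-T_0$ of $P$, where
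$R_0\subseteq R_1$ and $T_0\subseteq T_1$ are closed. Define a Nisnevich sheaf
\[
N(R,T)=\frac{\Ztr(R_1-T_0)}{\Ztr(R_0-T_0)+\Ztr(R_1-T_1)}.
\]
Over a henselian local base $S$, an integral $W\subseteq S\times P$ which is
finite and surjective over $S$ is local. So the stalk of $N(R,T)$ at $S$ is
free on those $W$ whose generic point maps to $R$ and whose closed point maps
to $T$. In particular, enlarging the closed sets which present $R$ and $T$
changes $N(R,T)$ only by a canonical isomorphism.

The sets $R_0-T_0$ and $R_1-T_1$ are disjoint from $T_1-R_0$, and likewise with
$R$ and $T$ exchanged. Hence the product of cycles gives a map of sheaves
\[
N(R,T)\otimes_{tr}N(T,R)\longrightarrow M_{\delta_P}(P\times P),
\]
compatible with these isomorphisms, and so a pairing with values in $\Z\{n\}$.
The lemma asserts that it is perfect for $(R,T)=(P-D,P-E)$.

Let $R'$ be closed in $R$. Looking at stalks, we find exact sequences
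\begin{gather*}
0\to N(R',T)\to N(R,T)\to N(R-R',T)\to0,\\
0\to N(T,R-R')\to N(T,R)\to N(T,R')\to0 .
\end{gather*}
The two left-hand terms pair to zero on the level of sheaves. Therefore the
adjoints of the three pairings form a morphism of distinguished triangles. By
the five lemma, if two of the pairings are perfect, so is the third. The same
holds in the variable $T$.

Now remove the components of $D$ and $E$ one at a time. This reduces us to the
case where $R$ is an intersection of $a\geq0$ components of $D$, and $T$ an
intersection of $b\geq0$ components of $E$. These meet transversally in a
smooth projective variety $C$, and
\[
N(R,T)=M_C(R)\cong M(C)\{b\},\qquad N(T,R)=M_C(T)\cong M(C)\{a\}.
\]
As $R\times T$ is transversal to $\delta_P$, the pairing is given by the Thom
class of $\delta_C$ in $R\times T$. By (M4), applied to
$\delta_C\subseteq C\times C\subseteq R\times T$, it is a twist of the pairing
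in (M5). It is thus perfect by (M3) and (M5).
\end{proof}

\subsection{Lifting the cube}

From now on let $P=(\mathbb P^1)^n$, with coordinates $x_1,\dots,x_n$. Let $D$
be the locus where some $x_i$ is $0$ or $1$, and $E$ the locus where some $x_i$
is $\infty$. The \emph{cube} is $\Aff^n=P-E$ with boundary $D$. It maps to the
simplex $\Delta^n=\{t_0+\dots+t_n=1\}$ by
\[
g(x)=\bigl(1-x_1,\ x_1(1-x_2),\ \dots,\ x_1\cdots x_{n-1}(1-x_n),\
x_1\cdots x_n\bigr).
\]

\begin{lemma}\label{lem_Cube}
The map $g$ induces an isomorphism
$M(\Aff^n,D)\to M(\Delta^n,\partial\Delta^n)$ in $\DM$, and both sides are
isomorphic to $\Z[n]$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n>0$, the map $g$ sends the face $x_n=0$ to the
face $t_n=0$ by the same formula in dimension $n-1$. It sends the union of the
other faces into the union of the other faces. Relative to these unions both
motives vanish, by the linear homotopies onto $x_n=1$ and onto the vertex
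$t_n=1$. So the connecting maps identify our morphism with the shift of the one
for $n-1$.
\end{proof}

\begin{proposition}\label{prop_Lift}
Let $h\colon P'\to P$ be an alteration of degree $d$, with $P'$ smooth and
$h^{-1}(D\cup E)$ a strict normal crossing divisor. Put $S'=h^{-1}(\Aff^n)$.
Then $d$ kills the cokernel of
\[
h_*\colon H_n(M(S',h^{-1}D))\longrightarrow H_n(M(\Aff^n,D))\cong\Z .
\]
\end{proposition}

\begin{proof}
Let $E'=h^{-1}(E)$, and let $D'$ be the union of the remaining components of
$h^{-1}(D\cup E)$. Then $S'=P'-E'$, and $D'$ agrees with $h^{-1}(D)$ on $S'$.
Write $\langle-,-\rangle$ and $\langle-,-\rangle'$ for the pairings of Lemma
\ref{lem_Dual} on $P$ and $P'$. Fix a generator $c$ of $H_n(M(\Aff^n,D))$.

The graph
\[
\Gamma=\{(x,y)\in\Aff^n\times(P'-D')\mid x=h(y)\}
\]
contains no point with $x\in D$ or $y\in E'$. By \eqref{eq_Pair} it defines a
pairing $\gamma$ between $M(\Aff^n,D)$ and $M(P'-D',E')$. Lemma \ref{lem_Dual}
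provides a class
\[
c'\in H_n(M(S',D'))\qquad\text{with}\qquad\langle c',-\rangle'=\gamma(c,-).
\]
Write $h_*c'=mc$. We must show that $m$ divides $d$.

Choose a dense open $V\subseteq\Aff^n-D$ over which $h$ is finite and flat, and
put $V'=h^{-1}(V)$. The transposed graph is a finite correspondence
${}^th\colon V\to V'$ with $h\circ{}^th=d$. Let
$\sigma\colon M(V)[n]\to\Z\{n\}$ be the restriction of $\langle c,-\rangle$. We
make three observations.

(a) \emph{The restriction of $\langle c',-\rangle'$ to $V'$ is $\sigma\circ h$.}
Indeed, over $V'$ the graph $\Gamma$ is the transversal preimage of the
diagonal under $1\times h$.

(b) \emph{For some $\mu\in\Z$ we have
$\langle-,{}^th(-)\rangle'=\mu\langle h(-),-\rangle$ on $M(S',D')\otimes M(V)$.}
Let $\Gamma'\subseteq S'\times V$ be the graph of $V'\to V$. Both
$1\times{}^th$ and $h\times1$ carry the complement of $\Gamma'$ into the
complement of the diagonal. So both pairings come from maps
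$M_{\Gamma'}(S'\times V)\to\Z\{n\}$. By transversality, the one for $h\times1$
is the Thom class. It generates all such maps because $\Gamma'\cong V'$ is
connected.

(c) \emph{The element $\sigma$ has infinite order.} The coordinates
$u_i=x_i/(x_i-1)$ identify $M(P-D,E)$ with
$M(\mathbb G_m,1)^{\otimes n}=\Z(n)[n]$. By Lemma \ref{lem_Dual},
$\langle c,-\rangle$ generates $\Hom(\Z\{n\},\Z\{n\})=\Z$. By (M2), $\sigma$
thus restricts to $\pm\{u_1,\dots,u_n\}\in K_n^M(k(u_1,\dots,u_n))$, whose
iterated residue is $\pm1$.

By (a) and (b),
\[
d\sigma=\sigma\circ h\circ{}^th=\langle c',{}^th(-)\rangle'
=\mu\langle h_*c',-\rangle|_V=\mu m\sigma ,
\]
and (c) gives $d=\mu m$.
\end{proof}

\subsection{Localization}\label{sect_Loc}

Let $Z$ be closed in a variety $X$, with complement $U$. The definition of $z$
gives an exact sequence of presheaves with transfers
\begin{equation}\label{eq_Q}
0\longrightarrow z(Z)\longrightarrow z(X)\longrightarrow z(U)
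\longrightarrow Q\longrightarrow0,
\end{equation}
in which $Q$ is defined as the cokernel.

\begin{lemma}\label{lem_Flat}
Let $S$ be a smooth dense open in an integral variety $\overline S$, and let
$q\in Q(S)$. There is a birational blow-up $S_1\to\overline S$ such that
$h^*q=0$ for every dominant $h\colon S'\to S$, with $S'$ smooth and connected,
which lifts to $S_1$.
\end{lemma}

\begin{proof}
Represent $q$ by a cycle $w$, and apply (G1) to the closure of its support in
$\overline S\times X$. The strict transform $W_1$ is flat over $S_1$ with
finite generic fiber, hence quasi-finite. The generic points of $h^*w$ lie over
the generic point of $S$, and therefore in the closed subset
$S'\times_{S_1}W_1$ of $S'\times X$. So the closure of $h^*w$ is quasi-finite
over $S'$. It is a section of $z(X)$ extending $h^*w$.
\end{proof}

\begin{proposition}\label{prop_Q}
The presheaf $Q$ is zero in $\DM^{eff}_{Nis}(k;A)$.
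\end{proposition}

\begin{proof}
We first show that $C_*Q(k)$ is acyclic. Using the normalized complex,
represent $\alpha\in H_n(Q)$ by a section $q\in Q(\Delta^n)$ which vanishes on
all faces. By Yoneda, $q$ is a map $M(\Delta^n,\partial\Delta^n)\to Q$, and it
sends the class of the identity simplex to $\alpha$. By Lemma \ref{lem_Cube},
$\alpha$ comes from $H_n(M(\Aff^n,D))$ under $g^*q$.

Apply Lemma \ref{lem_Flat} to $g^*q$ and $\Aff^n\subseteq P$. Given a prime
$\ell\neq p$, apply (G2) to the resulting blow-up and the preimage of
$D\cup E$. We get an alteration $h$ as in Proposition \ref{prop_Lift}, of
degree $d$ prime to $\ell$, with $h^*g^*q=0$. In other words, the composite
\[
M(S',h^{-1}D)\overset{h}{\longrightarrow}M(\Aff^n,D)
\overset{g^*q}{\longrightarrow}Q
\]
is zero, and Proposition \ref{prop_Lift} gives $d\alpha=0$. As $\ell$ was
arbitrary, the order of $\alpha$ is a power of $p$. Hence $\alpha=0$.

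Now let $K/k$ be finitely generated, with perfect closure $L$. Form $Q_L$ from
$U_L\subseteq X_L$ over the base field $L$. Quasi-finite cycles descend to
finitely generated subfields and spread out over smooth models, so
\[
C_*Q_L(L)=\varinjlim\nolimits_{K'}C_*Q(K'),
\]
where $K'$ runs over the finite extensions of $K$ in $L$. The left side is
acyclic by the first part, applied over $L$. Each map $C_*Q(K)\to C_*Q(K')$ is
injective on homology, since its composite with the transfer is multiplication
by $[K':K]$, a power of $p$. Thus $C_*Q(K)$ is acyclic, and (M1) finishes the
proof.
\end{proof}

\subsection{The motivic realization functor}

We return to the data \eqref{eq_Psi}. Call a variety $X$ \emph{good} if
$\Psi(z(X))$ lies in the thick subcategory generated by $\D_0$.

\begin{proposition}\label{prop_Crit}
Suppose that $\Psi$ kills all the presheaves $Q$ of \eqref{eq_Q}, and that
smooth projective varieties are good. Then $F(X)=\rho(z(X))$, with pushforward
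and restriction of cycles, is a weakly $W$-exact functor $\V\to\W(\D_0)$.
\end{proposition}

\begin{proof}
Let $Z\subseteq X$ be closed and $U\subseteq X$ any open subset. The maps
$z(Z)\to z(U)$ through $z(X)$ and through $z(Z\cap U)$ both restrict a cycle to
$U$. This is (W1), and (W2) follows from \eqref{eq_Q}.

To see that $F$ takes perfect values, we show by induction on the dimension
that every variety is good. By \eqref{eq_Q}, if two of $Z$, $X$ and $X-Z$ are
good, so is the third. By the inductive hypothesis we may therefore pass freely
between a variety and its dense open subsets. So we may take $X$ integral and
projective.

By (G2) there are finitely many alterations $h_i\colon X_i\to X$, with $X_i$
smooth and projective, whose degrees $d_i$ satisfy $\sum r_id_i=1$ for suitable
$r_i\in\Z[\frac1p]$. Let $U\subseteq X$ be a dense open over which they are all
finite and flat. Each $h_i^{-1}(U)$ is good, being dense and open in $X_i$.
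Since $\sum r_ih_{i*}h_i^*$ is the identity of $z(U)$, this presheaf is a
direct summand of $\bigoplus z(h_i^{-1}U)$. Hence $U$ is good, and so is $X$.
\end{proof}

\begin{theorem}\label{thm_Mot}
Let $\Psi\colon\underrightarrow{A_{tr}[Sm_k]}\to\mathcal{DM}^{eff}_t(k;A)$ be
the localization quasi-functor, and let $\D_0=\mathcal{DM}^{eff}_{gm,t}(k;A)$.
Then $F(X)=\rho(z(X))$ has all the properties claimed in Theorem \ref{thm_A}.
\end{theorem}

\begin{proof}
Proposition \ref{prop_Q} gives $\Psi(Q)=0$ for $t=Nis$, and the \'etale
localization factors through the Nisnevich one. For $X$ smooth and projective,
$z(X)=A_{tr}(X)$ is geometric by definition. So $F$ is weakly $W$-exact by
Proposition \ref{prop_Crit}, and it induces a map of spectra by
\S\ref{sect_DG}. By construction, $F(X)$ is quasi-isomorphic to the module
represented by $M^c(X)$.
\end{proof}

\section{Realization maps}

\subsection{Generalities on hyperdescent}

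In \cite{BGN} the invariant $\phi$ is first extended to \'etale motives by a
theorem of Vologodsky \cite{Vol}. We only use its formal extension to a
quasi-functor
\[
\Psi\colon\underrightarrow{A[Sm_k]}\longrightarrow\D
\]
which commutes with direct sums. The hyperdescent hypothesis says that $\Psi$
kills the complex
\begin{equation}\label{eq_Hyper}
\cdots\longrightarrow A[U_1]\longrightarrow A[U_0]\longrightarrow A[S]
\end{equation}
for every $h$-hypercovering $U_\bullet\to S$ with smooth terms.

Call a presheaf \emph{negligible} if each of its sections vanishes on some
$h$-cover by a smooth variety. By (G2), every separated $k$-scheme of finite
type has such a cover. So negligible presheaves are closed under subquotients,
extensions and direct sums. The homology of \eqref{eq_Hyper} is negligible
\cite[V.7.3.2]{SGA4}.

\begin{lemma}\label{lem_Hyper}
The functor $\Psi$ kills every complex $G$ with negligible homology.
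\end{lemma}

\begin{proof}
Let $c_{-1}\in G_n(S)$ be a cycle. We construct a split hypercovering
$U_\bullet\to S$ and elements $c_m\in G_{n+m+1}(U_m)$, zero on the degenerate
part, such that
\[
dc_m=\sum\nolimits_i(-1)^i\partial_i^*c_{m-1}.
\]
Suppose this is done below degree $m$. Take for the nondegenerate part of $U_m$
a smooth variety which is an $h$-cover of
$(\operatorname{cosk}_{m-1}U_\bullet)_m$. By the simplicial identities, the
right side is a cycle and vanishes on the degenerate part. It becomes a
boundary after refining the cover, and this gives $c_m$.

Thus every cycle of $G$ extends to a map into $G$ from a shift of some complex
\eqref{eq_Hyper}. Let $G'$ be the cone of the sum of these maps. Then $G\to G'$
is zero on homology and is inverted by $\Psi$, and $G'$ again has negligible
homology. Iterate. The telescope of $G\to G'\to G''\to\cdots$ is acyclic, and
its image under $\Psi$ is $\Psi(G)$.
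\end{proof}

\subsection{The realization theorem}

We now forget the transfers on $z(X)$.

\begin{theorem}\label{thm_Gen}
For this $\Psi$ and $\D_0=\D_{finite}$, the functor $F(X)=\rho(z(X))$ is weakly
$W$-exact, and $\R=K(F)$ has the properties claimed in Theorem \ref{thm_B}.
\end{theorem}

\begin{proof}
Each $Q$ is negligible by Lemma \ref{lem_Flat} and (G2), so $\Psi(Q)=0$.

Let $X$ be smooth and proper. Taking graphs embeds $A[X]$ into $z(X)$, and we
claim that the cokernel is negligible. Let $W\subseteq S\times X$ be integral,
finite and surjective over a connected $S$. Choose an alteration $S'\to S$ with
$S'$ smooth whose function field contains a normal closure of $k(W)/k(S)$.
Every component of the pullback of the cycle $W$ is finite and birational over
the normal variety $S'$, hence a graph. This proves the claim.

By Lemma \ref{lem_Hyper}, the natural map $\phi(X)\to\Psi(z(X))$ is therefore a
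weak equivalence. So Proposition \ref{prop_Crit} applies, and (1) follows from
naturality in automorphisms of $X$.

For (2), the subtraction sequence $Z\hookrightarrow\overline X\leftarrow X$ is
a point in degree two of the $\widetilde S_\bullet$-construction defining
$K(\V)$, and $f$ is a loop at that point. The three face maps give
$[\overline X]=[Z]+[X]$ in $K_0(\V)$ and $[f]=[f|_Z]+[f|_X]$ in $K_1(\V)$. Now
apply $\R$ and use (1).
\end{proof}

\section{Example: The Betti and Hodge realizations}

Take $k=\mathbb C$. Singular chains with coefficients in a Noetherian ring $A$
satisfy $h$-hyperdescent. For $A\subseteq\mathbb Q$, so does their refinement
to complexes of effective polarizable mixed Hodge structures
\cite[\S\S2.7--2.8]{Vol}. As in \cite{BGN}, take for $\D_{finite}$ the bounded
complexes of finitely generated modules, respectively of such Hodge structures.
Theorem \ref{thm_B} then produces Betti and Hodge realizations of $K(\V)$.
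This route uses none of the facts (M1)--(M5).

\end{document}
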